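\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Let a finite group $G$ act linearly on a vector space $V$ over a field
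whose characteristic does not divide $2|G|$. We show that the Drinfeld
orbifold algebras for this action are given precisely by the
noncommutative Poisson structures on $S(V)\#G$ of polynomial degree at
most one, each corrected by an explicit constant term. In particular,
every such Poisson structure lifts to a deformation. The result is sharp.
We exhibit a quadratic Poisson structure that does not lift, and, in each
odd characteristic $p$, a linear one for a group of order $p$ that does
not lift. It follows that the Hochschild complex of $S(V)\#G$ need not be
formal in characteristic zero.
\end{abstract}

\title[Poisson structures and Drinfeld orbifold algebras]
{Lifting noncommutative Poisson structures to Drinfeld orbifold algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The first order term of a deformation of an associative algebra is a
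class in the second Hochschild cohomology whose Gerstenhaber bracket with
itself is zero. Any class with this property is called a
{\bf (noncommutative) Poisson structure}. For a polynomial ring in
characteristic zero, Kontsevich~\cite{Kontsevich} proved that the
Hochschild complex is formal, and hence that every Poisson structure lifts
to a deformation. In this paper we examine how much of this conclusion
survives when the polynomial ring is extended by a finite group.

Let $V$ be a finite dimensional representation of a finite group $G$ over
a field $k$, and write $S=S(V)$ for its symmetric algebra. Each linear map
$\kappa:\Wedge^2V\to (k\oplus V)\ot kG$ determines a filtered algebra
$$
\cH_\kappa=T(V)\#G/(vw-wv-\kappa(v,w)\mid v,w\in V).
$$
Following Shepler and Witherspoon~\cite{SW}, we call $\cH_\kappa$ a
{\bf Drinfeld orbifold algebra} if it satisfies the
Poincar\'e-Birkhoff-Witt (PBW) condition $\gr\cH_\kappa\cong S\#G$.
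Examples include universal enveloping algebras, Drinfeld's graded Hecke
algebras~\cite{Drinfeld}, and symplectic reflection algebras~\cite{EG}.

Shepler and Witherspoon~\cite[Theorems~3.1 and~7.2]{SW} reduced the PBW
condition to two equations on the linear part $\kappa^L$ and the constant
part $\kappa^C$ of a $G$-invariant parameter. When $\kappa^L$ is the
standard representative of a Hochschild class, they read
\begin{equation}\label{twoeqs}
[\kappa^L,\kappa^L]=2\,d\kappa^C,\qquad [\kappa^C,\kappa^L]=0 .
\end{equation}
These are equations between cochains. The first can be solved for
$\kappa^C$ exactly when $\kappa^L$ is a Poisson structure. The second is a
further obstruction, of cubic order in $\kappa^L$.

This second obstruction has been overcome in several cases. Shepler and
Witherspoon treated abelian groups~\cite[Corollary~8.2]{SW} and cocycles
supported on elements that act trivially on $V$~\cite[Corollary~7.6]{SW}.
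There one may take $\kappa^C=0$. Halbout, Oudom, and Tang~\cite{HOT}
treated faithful real representations for which the group is abelian or
preserves a complex structure, using in the latter case the structure of
finite subgroups of ${\rm GL}_2(\CC)$. They regarded their results as
strong evidence that the deformation theory of $S\#G$ is formal.
Foster-Greenwood and Kriloff~\cite{FGK1,FGK2} solved~(\ref{twoeqs}) by
direct computation for symmetric groups acting by the permutation
representation, and found large families of solutions for doubled
representations. The PBW conditions themselves have since been extended to
other Koszul algebras and to the modular setting~\cite{SWquad}, and the
Gerstenhaber bracket has been computed in all degrees in characteristic
zero~\cite{NW}. Those results describe the equations but do not decide
when the second one can be solved.

We show that it can always be solved: {\em for every finite group and
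every representation in characteristic not dividing $2|G|$, the Drinfeld
orbifold algebras are, up to filtered isomorphism, exactly the algebras
$$
\cH_{\alpha+\beta+\theta_\alpha}\qquad\text{with}\qquad
[\alpha+\beta,\alpha+\beta]=0\ \text{ in }\ \HH^3(S\#G).
$$}%
Here $\alpha$ and $\beta$ are a linear and a constant Hochschild class,
and $\theta_\alpha$ is a constant cochain given by a closed formula. This
is Theorem~\ref{main}. It replaces the cochain equations~(\ref{twoeqs}) by
a single equation in cohomology, and it implies that every Poisson
structure of polynomial degree at most one lifts to a deformation. For
faithful actions it gives a description of all Drinfeld orbifold algebras
in terms of Lie algebras (Corollary~\ref{faithful}).

We construct $\theta_\alpha$ in Section~\ref{sec:first}. The main step
comes in Section~\ref{sec:second}, where we write the second obstruction
as a sum over factorizations of a group element into three factors and use
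braid moves to show that the sum is zero. No classification of finite
linear groups is needed.

It is natural to ask whether the restrictions on the degree and on the
characteristic can be removed. We show in Section~\ref{sec:counter} that
neither can. A quadratic Poisson structure for an abelian group of
order~$8$ is obstructed at fourth order (Theorem~\ref{quadratic}). Thus the
formality suggested in~\cite{HOT} fails, over both $\RR$ and $\CC$. In odd
characteristic $p$, a linear Poisson structure for a group of order $p$ is
obstructed at third order (Theorem~\ref{modular}).

Except in Theorem~\ref{modular} and the remark preceding it, we assume
that $2|G|$ is invertible in $k$. The action of $G$ need not be faithful.
Tensor products are over $k$.

\section{Koszul Cochains and the PBW Condition}\label{sec:prelim}

We begin by fixing notation and stating the results of~\cite{SW} that we
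use. We then prove two lemmas that restrict the group elements at which an
obstruction can occur.

We write ${}^gv$ for the action of $g\in G$ on $v\in V$. For a form
$\varphi\in\Wedge V^*$, we write $\varphi^g$ for its pullback by $g$ (a
right action) and $\iota_v\varphi$ for its contraction with $v$. Set
$$
N_g=(1-g)V,\qquad \ell(g)=\dim N_g=\codim V^g .
$$
We identify $N_g^*$ with the annihilator of $V^g$, which is
$\{\varphi-\varphi^g\mid\varphi\in V^*\}$. By Maschke's theorem,
\begin{equation}\label{maschke}
V=\Big(\bigcap_{g\in X}V^g\Big)\oplus\Big(\sum_{g\in X}N_g\Big)
\qquad\text{for each subset }X\subset G.
\end{equation}
Applying this to $X\cup\{f\}$, we see that if $N_f$ lies in the second
summand, then $f$ fixes the first summand pointwise. In particular, the
second summand determines the first. Let
$$
K=\{g\mid \ell(g)=0\},\qquad R=\{g\mid \ell(g)=2,\ \det g=1\}.
$$
For $g\in R$, choose a generator $\omega_g$ of $\Wedge^2N_g^*$. Then
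\begin{equation}\label{absorb}
\omega_g\wedge\varphi^{g^{\pm1}}=\omega_g\wedge\varphi
\qquad\text{for all }\varphi\in\Wedge V^*.
\end{equation}

A {\bf $p$-cochain} is a sum $\gamma=\sum_{g\in G}\gamma_g\,g$ with
$\gamma_g\in S\ot\Wedge^pV^*$. It is {\bf constant}, {\bf linear}, or
{\bf quadratic} if its coefficients in $S$ are homogeneous of degree $0$,
$1$, or $2$. It is {\bf supported on} $X$ if $\gamma_g=0$ for $g\notin X$.
The Koszul differential is
$$
(d\gamma)_g=E_g\wedge\gamma_g,
$$
where $E_g$ is the $V$-valued $1$-form $v\mapsto v-{}^gv$. The group acts
on cochains, conjugating the group elements, and the invariant cochains
compute $\HH^\bullet(S\#G)$. By~\cite{Farinati,GK}, the cohomology of the
$g$-component is
\begin{equation}\label{HH}
S(V^g)\ot\Wedge^{\bullet-\ell(g)}(V^g)^*\ot\Wedge^{\ell(g)}N_g^* .
\end{equation}
As in~\cite[Section~5]{SW}, we thus identify $\HH^2(S\#G)$ with the space
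$(H^2)^G$ of invariant $2$-cochains $\kappa$ that are supported on
$K\cup R$ and satisfy $\kappa_g\in S(V^g)\ot\omega_g$ for $g\in R$. A
$2$-cocycle $\mu$ on the bar complex corresponds to the class of
$(v,w)\mapsto\mu(v,w)-\mu(w,v)$.

A constant cochain $\gamma$ is a cocycle if and only if each $\gamma_g$ is
divisible by a generator of $\Wedge^{\ell(g)}N_g^*$. Hence invariant
constant $2$-cocycles lie in $(H^2)^G$, and
\begin{equation}\label{four}
\text{a constant $3$-cocycle vanishes at each $g$ with }\ell(g)\geq4.
\end{equation}
Since $d$ raises polynomial degree by one, a constant coboundary is zero.

For a linear $2$-cochain $\alpha$ and a linear or constant $2$-cochain
$\gamma$, define
$$
(\gamma\circ\alpha)_g(v_1,v_2,v_3)=\sum_{ab=g}\ \sum_{\sigma\in\Alt_3}
\gamma_a\big(\alpha_b(v_{\sigma(1)},v_{\sigma(2)}),v_{\sigma(3)}\big).
$$

\begin{thm}[{Shepler and Witherspoon
\cite[Theorems~3.1, 6.3, 7.2 and Lemma~7.1]{SW}}]\label{SWthm}
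Let $\alpha\in(H^2)^G$ be linear and let $\beta\in(H^2)^G$ be constant.
\begin{itemize}
\item[(a)] For a constant $2$-cochain $\gamma$, the algebra
$\cH_{\alpha+\gamma}$ is a Drinfeld orbifold algebra if and only if
$\gamma$ is invariant, $\alpha\circ\alpha=d\gamma$, and
$\gamma\circ\alpha=0$.
\item[(b)] The Gerstenhaber brackets $[\alpha,\alpha]$, $[\alpha,\beta]$,
and $[\beta,\beta]$ in $\HH^3(S\#G)$ are represented by the cocycles
$2\,\alpha\circ\alpha$, $\beta\circ\alpha$, and $0$.
\item[(c)] Every Drinfeld orbifold algebra is isomorphic, as a filtered
algebra, to one whose parameter has linear part in $(H^2)^G$.
\end{itemize}
\end{thm}

In~\cite{SW} the field is assumed to contain the eigenvalues of the
elements of $G$. This is harmless. Parts (a) and (b) descend from a finite
extension of $k$, and the isomorphism in (c) is a substitution
$v\mapsto v+\rho(v)$ in which $\rho$ solves linear equations over $k$.
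From now on, brackets of elements of $(H^2)^G$ are taken in cohomology.

Fix a linear $\alpha\in(H^2)^G$ and write
$$
\alpha=\pi+\tau,\qquad \pi=\sum_{g\in K}\alpha_g\,g,\qquad
\tau=\sum_{g\in R}(z_g\ot\omega_g)\,g\quad\text{with }z_g\in V^g.
$$
Our formulas depend only on the tensors $z_g\ot\omega_g$, which $G$
permutes, and not on the scaling of $\omega_g$. For $b\in G$, let $D_b$ be
the odd derivation of $\Wedge V^*$ that sends $\varphi\in V^*$ to the
$2$-form $\varphi(\alpha_b(\cdot,\cdot))$. Extending it $S$-linearly, we
have $(\gamma\circ\alpha)_g=\sum_{ab=g}D_b\gamma_a$. Invariance of $\alpha$
says that $(D_b\varphi)^f=D_{f^{-1}bf}(\varphi^f)$ for $f\in G$. For
$b\in R$ we have $\iota_{z_b}\omega_b=0$, and so
\begin{equation}\label{Db}
D_b\varphi=\omega_b\wedge\iota_{z_b}\varphi
=\iota_{z_b}(\varphi\wedge\omega_b)\qquad\text{for }\varphi\in\Wedge V^*.
\end{equation}

The first lemma is the Bianchi identity in the Koszul dual algebra;
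compare Positselski~\cite{Positselski}.

\begin{lemma}\label{bianchi}
If $\gamma$ is an invariant constant $2$-cochain with
$d\gamma=\alpha\circ\alpha$, then $\gamma\circ\alpha$ is a cocycle.
\end{lemma}

\begin{proof}
The constant cochains form an associative algebra under the product
$(\varphi\,a)(\psi\,b)=(\varphi\wedge\psi^a)\,ba$. Define
$D(\varphi\,a)=\sum_c(D_c\varphi)\,ac$. By~(\ref{absorb}) and~(\ref{Db}),
$D_c\varphi\wedge\psi^{ac}=D_c\varphi\wedge\psi^a$ for every $c$. This
identity and $(D_c\psi)^a=D_{a^{-1}ca}(\psi^a)$ show that $D$ is an odd
derivation. For $\varphi\in V^*$, the hypothesis gives
$$
D^2\varphi=\sum_h\big((\varphi-\varphi^h)\wedge\gamma_h\big)\,h
=\varphi\gamma-\gamma\varphi .
$$
Elements of $G$ are killed by $D$ and commute with $\gamma$. The
derivations $D^2$ and $x\mapsto x\gamma-\gamma x$ thus agree on generators,
and so are equal. Comparing $D(D^2\varphi)$ with $D^2(D\varphi)$, we obtain
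$\varphi(D\gamma)+(D\gamma)\varphi=0$. That is,
$(\varphi-\varphi^g)\wedge(D\gamma)_g=0$ for all $g$ and $\varphi$, so
$D\gamma=\gamma\circ\alpha$ is a cocycle.
\end{proof}

The second lemma rests on a special case of Scott's
inequality~\cite{Scott}, whose short proof we include.

\begin{lemma}\label{scott}
Let $a,b,c\in R$ and $h\in G$.
\begin{itemize}
\item[(a)] We have $\omega_a\wedge\omega_b\neq0$ if and only if
$\ell(ab)=4$. In this case $N_{ab}=N_a\oplus N_b$.
\item[(b)] If $\ell(h)=4$ and $\ell(hc)\leq3$, then $N_c\subset N_h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f,f'\in G$ and $m=\dim(N_f+N_{f'})=\codim(V^f\cap V^{f'})$. The map
$v\mapsto{}^{f'}v-v={}^{f^{-1}}v-v$ sends $V^{ff'}$ to $N_f\cap N_{f'}$,
with kernel $V^f\cap V^{f'}$. Also $N_{ff'}\subset N_f+N_{f'}$. Hence
$$
2m\leq\ell(f)+\ell(f')+\ell(ff')\qquad\text{and}\qquad\ell(ff')\leq m.
$$
For $(f,f')=(a,b)$, these show that $\ell(ab)=4$ exactly when $m=4$, that
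is, when $\omega_a\wedge\omega_b\neq0$. For $(f,f')=(h,c)$, the first gives
$2m\leq9$, so $m=4$.
\end{proof}

\section{The First Obstruction}\label{sec:first}

In this section we solve the equation $d\gamma=\alpha\circ\alpha$
explicitly. Over $\CC$, it is known that $\tau\circ\tau$ is a
coboundary~\cite[Theorem~9.2]{SWbracket}. We will need a particular
primitive, and above all its support.

\begin{definition}\label{thetadef}
Let $\theta=\theta_\alpha$ be the constant $2$-cochain given by
$$
\theta_h(v,w)=\frac12\sum_{\substack{a,b\in R\\ ab=h}}
(\omega_a\wedge\omega_b)\big((h-1)^{-1}z_a,\ z_b,\ v,\ w\big).
$$
Here $(h-1)^{-1}$ denotes the inverse of $h-1$ on $N_h$, extended by zero
on $V^h$.
\end{definition}

The cochain $\theta$ is invariant and depends only on $\tau$. By
Lemma~\ref{scott}(a), it is supported on the elements $h$ with
$\ell(h)=4$.

\begin{prop}\label{primitive}
We have $d\theta=\tau\circ\tau$.
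\end{prop}

\begin{proof}
By~(\ref{Db}),
$(\tau\circ\tau)_h=\sum z_a\ot\iota_{z_b}(\omega_a\wedge\omega_b)$, the sum
being over the factorizations $h=ab$ with $a,b\in R$. We may therefore
assume that $\ell(h)=4$ and $\det h=1$. Let $\Omega$ generate
$\Wedge^4N_h^*$, and write $\omega_a\wedge\omega_b=\lambda_{ab}\Omega$. Let
$\bar z$ denote the projection of $z$ to $N_h$ along $V^h$.

Conjugation by $h$ permutes the factorizations, so the tensor
$\sum\lambda_{ab}\,z_a\ot\bar z_b$ is $h$-invariant. As $V^h\ot N_h$
contains no nonzero invariant, this tensor equals
$$
Z=\sum_{ab=h}\lambda_{ab}\,\bar z_a\ot\bar z_b\ \in N_h\ot N_h .
$$
The move $(a,b)\mapsto(aba^{-1},a)$ also permutes the factorizations. By
invariance of $\tau$, equation~(\ref{absorb}), and ${}^az_b={}^hz_b$, the
term of $Z$ indexed by $(aba^{-1},a)$ is
$\lambda_{ab}\,{}^h\bar z_b\ot\bar z_a$. Thus $Z'=(h^{-1}\ot1)Z$, where a
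prime denotes the flip of tensor factors.

Set $\Theta=((h-1)^{-1}\ot1)Z$. Since $(1\ot h)Z=(h^{-1}\ot1)Z$, we find
$$
\Theta'=\big(1\ot(h-1)^{-1}\big)Z'
=\big(h^{-1}(h^{-1}-1)^{-1}\ot1\big)Z=-\Theta .
$$
Write $\Theta=\sum_ip_i\ot q_i$, so that
$\theta_h=\frac12\sum_i\iota_{q_i}\iota_{p_i}\Omega$. Contracting the
identity $E_h\wedge\Omega=0$ with $p$ and then with $q$ gives
$$
E_h\wedge\iota_q\iota_p\Omega=(h-1)p\ot\iota_q\Omega-(h-1)q\ot\iota_p\Omega .
$$
As $\Theta$ is antisymmetric, we conclude that
$$
(d\theta)_h=\sum_i(h-1)p_i\ot\iota_{q_i}\Omega=(\tau\circ\tau)_h .\qedhere
$$
\end{proof}

The same cochain serves for every linear Poisson structure.

\begin{prop}\label{first}
The following are equivalent:
\begin{itemize}
\item[(i)] $[\alpha,\alpha]=0$ in $\HH^3(S\#G)$,
\item[(ii)] $\pi\circ\pi=0$ and $\pi\circ\tau+\tau\circ\pi=0$,
\item[(iii)] $\alpha\circ\alpha=d\theta$.
\end{itemize}
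\end{prop}

\begin{proof}
By Proposition~\ref{primitive} and Theorem~\ref{SWthm}(b), (ii) implies
(iii) and (iii) implies (i). Assume (i). Then $\alpha\circ\alpha=d\gamma$
for an invariant constant cochain $\gamma$. The three summands
$\pi\circ\pi$, $\pi\circ\tau+\tau\circ\pi$, and $\tau\circ\tau$ of
$\alpha\circ\alpha$ are supported on the disjoint sets $K$, $R$, and
$\{\ell=4\}$. Since $E_g=0$ for $g\in K$, we have $\pi\circ\pi=0$.

Let $g\in R$, $n\in N_g$, and $u,u'\in V^g$. Then $(\pi\circ\tau)_g$
vanishes on $(n,u,u')$, and $(\tau\circ\pi)_g$ takes its values in $V^g$.
On the other hand,
$$
(d\gamma)_g(n,u,u')=\gamma_g(u,u')\,(n-{}^gn)\in N_g .
$$
Hence $\gamma_g(u,u')=0$. Since $\gamma_g$ is $g$-invariant, also
$\gamma_g(n,u)=0$. So $\gamma_g$ is a multiple of $\omega_g$, and
$(d\gamma)_g=0$. This proves (ii).
\end{proof}

\section{The Second Obstruction}\label{sec:second}

We now prove the identity on which the paper rests. It holds for every
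linear $\alpha\in(H^2)^G$, whether or not $\alpha$ is a Poisson structure.

\begin{thm}\label{second}
We have $\theta\circ\tau=0$.
\end{thm}

\begin{proof}
We reduce to dimension four, express the obstruction there as a sum over
triangles in an orbit of $G$ on $V^*$, and show that the sum cancels.

\smallskip
{\em Step 1: Reduction to dimension four.}
By Proposition~\ref{primitive} and Lemma~\ref{bianchi}, applied with $\tau$
in place of $\alpha$, the cochain $\theta\circ\tau$ is a cocycle.
By~(\ref{four}) we need only consider
$$
(\theta\circ\tau)_g=\sum_{\substack{hc=g\\ \ell(h)=4,\ c\in R}}
\iota_{z_c}(\theta_h\wedge\omega_c)\qquad\text{with }\ell(g)\leq3.
$$
Collect the terms for which $N_h$ is a given subspace $W$.
By~(\ref{maschke}), they all have the same fixed space $W'=V^h$, and the
subgroup
$$
G_W=\{f\in G\mid N_f\subset W,\ \det f=1\}
$$
preserves $W$ and fixes $W'$ pointwise. By Lemma~\ref{scott}, this subgroup
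contains $c$ and the elements $a,b$ in the formula for $\theta_h$. The
forms $\omega_a,\omega_b,\omega_c$ vanish on $W'$, so we may replace
$z_a,z_b,z_c$ by their projections to $W$. If there is a nonzero term, then
$g\in G_W$, and the sum of the collected terms is the form
$(\theta\circ\tau)_g$ computed for $G_W$ acting on $W$, with the projected
parameters.

We may thus assume that $\dim V=4$ and that $G$ acts trivially on
$\Wedge^4V^*$. The $3$-form $(\theta\circ\tau)_g$ is $g$-invariant. By
averaging over the powers of $g$, it suffices to prove that
$$
I:=y\wedge(\theta\circ\tau)_g
$$
is zero for each nonzero $y\in V^*$ with $y^g=y$. Fix such $g$ and $y$. For
the rest of the proof we omit the sign $\wedge$. Note that, by~(\ref{Db}),
$D_b$ annihilates $3$-forms for each $b\in R$.

\smallskip
{\em Step 2: Edges and triangles.}
An {\bf edge} is a pair $e=(x,a)\in V^*\times R$, viewed as running from
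$x$ to $x^a$. It is a {\bf loop} if $x^a=x$. The group acts on edges by
$(x,a)^f=(x^f,f^{-1}af)$. Put
$$
\xi(e)=x-x^a\in N_a^*,\qquad F(e)=x(z_a)\,\omega_a=D_ax=D_a(x^a).
$$
If $e$ is not a loop, choose $\rho(e)\in N_a^*$ with
$F(e)=\xi(e)\rho(e)$. If $e$ is a loop, set $\rho(e)=0$. We may arrange
that $\rho(e^f)=\rho(e)^f$: make the choice for one edge in each orbit,
average over its stabilizer, and translate. Finally, put
$$
L(e)=F(e)-\xi(e)\rho(e).
$$
This equals $F(e)$ for a loop and is zero otherwise.

A {\bf triangle} is a triple $(a,b,c)\in R^3$ with $abc=g$. Its edges are
$$
e_1=(y,a),\qquad e_2=(y^a,b),\qquad e_3=(y^{ab},c).
$$
We write $\xi_i,F_i,\rho_i,L_i$ for the forms attached to $e_i$, and
$\partial_1,\partial_2,\partial_3$ for $D_a,D_b,D_c$. Then
$\xi_1+\xi_2+\xi_3=0$. Angle brackets $\la\ \ra$ around a $4$-form denote
its sum over all triangles.

For a $4$-form $\Psi$ we have $y\,\iota_z\Psi=y(z)\Psi$, and so
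$I=\sum_{hc=g}\theta_h\,F(y^h,c)$. When $\ell(h)=4$ we have $y^h\neq y$, so
that $F(y^h,c)=(y^h-y)\rho(y^h,c)$. Applying $y$ to the coefficients in
Proposition~\ref{primitive} gives $(y-y^h)\theta_h=\sum_{ab=h}D_bD_ay$,
with $a,b\in R$. Since $\partial_2(F_1\rho_3)=0$, it follows that
\begin{equation}\label{I1}
I=-\la(\partial_2F_1)\rho_3\ra=\la F_1\,\partial_2\rho_3\ra .
\end{equation}

\smallskip
{\em Step 3: Braid moves.}
We use two permutations of the set of triangles. The {\bf rotation}
$$
r(a,b,c)=(aba^{-1},\ aca^{-1},\ a)
$$
has as its edges the translates of $e_2,e_3,e_1$ by $a^{-1}$. All our data
are equivariant and $G$ fixes $4$-forms. Hence we may permute the indices
$1,2,3$ cyclically inside $\la\ \ra$.

The move $(a,b,c)\mapsto(b,\,b^{-1}ab,\,c)$ produces the edges $(y,b)$,
$e_1^{\,b}$, $e_3$. By~(\ref{absorb}), a superscript $b$ may be dropped
from a form that is multiplied by $\omega_b$. Therefore
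$$
\la F_2\,\partial_1\rho_3\ra=\la F_1\,\partial_2\rho_3\ra
\qquad\text{and}\qquad
M:=\la F_1\rho_2\rho_3\ra=\la(\partial_2y)\rho_1\rho_3\ra .
$$
Rotation also gives
$M=\la F_2\rho_3\rho_1\ra=-\la(\partial_2y^a)\rho_1\rho_3\ra$. Rotating the
first identity, and adding the two expressions for $M$, we obtain
\begin{equation}\label{I2}
I=\la F_3\,\partial_2\rho_1\ra,\qquad
2M=\la(\partial_2\xi_1)\rho_1\rho_3\ra .
\end{equation}

Next we expand $\partial_2(\xi_1\rho_1\rho_3)=0$. Since
$\xi_2\omega_b=0$, we have $\xi_1\omega_b=-\xi_3\omega_b$, and the
expansion becomes
$$
(\partial_2\xi_1)\rho_1\rho_3+\xi_3\rho_3\,\partial_2\rho_1
+\xi_1\rho_1\,\partial_2\rho_3=0 .
$$
Substitute $\xi_i\rho_i=F_i-L_i$ and sum over triangles. By~(\ref{I1})
and~(\ref{I2}),
$$
2M+2I=\la L_3\,\partial_2\rho_1\ra+\la L_1\,\partial_2\rho_3\ra .
$$
Rotate the first term on the right, and substitute $F_1=L_1+\xi_1\rho_1$ in
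$M$. The result is
\begin{equation}\label{key}
2I=\big\la L_1(\partial_2\rho_3+\partial_3\rho_2-2\rho_2\rho_3)\big\ra
-2\,\la\xi_1\rho_1\rho_2\rho_3\ra .
\end{equation}
It remains to show that both sums on the right are zero.

\smallskip
{\em Step 4: Triangles without loops.}
Only triangles with three distinct vertices contribute to the second sum
in~(\ref{key}). For any triangle $T$, the contributions of $T$, $rT$, and
$r^2T$ add up to
$$
(\xi_1+\xi_2+\xi_3)\rho_1\rho_2\rho_3=0 .
$$
So three times the sum is zero, which suffices unless $k$ has
characteristic~$3$. In that case $3$ does not divide $|G|$. If $T$ has
distinct vertices and $r^jT=T$ with $3\nmid j$, then some element of $G$
permutes these vertices cyclically, which is impossible. Thus the
$r$-orbit of $T$ has length divisible by $3$. It splits into consecutive
triples, each contributing zero.

\smallskip
{\em Step 5: Triangles with a loop.}
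In the first sum in~(\ref{key}), fix $a$ with $y^a=y$, and put $f=a^{-1}g$.
Then $y^f=y$, and $L_1$ is a fixed multiple of $\omega_a$. We must sum over
pairs $(b,c)$ in $R$ with $bc=f$. If $y^b=y$, then $\rho_2=\rho_3=0$.
Otherwise $\xi_2=-\xi_3$ is a nonzero element of $N_b^*\cap N_c^*$, so
$U=N_b+N_c$ has dimension $2$ or $3$. Fix $U$, and let
$$
P=\sum(\partial_2\rho_3+\partial_3\rho_2-2\rho_2\rho_3),
$$
summed over the pairs with $bc=f$, $y^b\neq y$, and $N_b+N_c=U$.
By~(\ref{maschke}), these pairs share the same complement $V^b\cap V^c$ to
$U$, and we may regard $P$ as an element of $\Wedge^2U^*$. We show that
$\omega_aP=0$.

Suppose $\dim U=2$. Then $V^b=V^c$, so
$\partial_2\rho_3=\partial_3\rho_2=0$. The move
$(b,c)\mapsto(bcb^{-1},b)$ permutes the pairs in the sum and replaces
$e_2,e_3$ by the translates of $e_3,e_2$ by $b^{-1}$. As $b$ fixes
$\Wedge^2U^*$, the move changes the sign of $\rho_2\rho_3$. Hence $P=0$.

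Suppose $\dim U=3$. Conjugation by $f$ permutes the pairs in the sum, so
$P$ is $f$-invariant. The element $f$ acts on $U$ with determinant $1$. It
fixes the restriction of $y$ to $U$, which is nonzero because $y^b\neq y$.
It does not act trivially, since $N_b\neq N_c$. Its eigenvalues on $U$ are
therefore $1,\zeta,\zeta^{-1}$ with $\zeta\neq1$. Thus $f\in R$, and the
$f$-invariants in $\Wedge^2U^*$ are the multiples of $\omega_f$. Finally,
$\omega_a\omega_f=0$ by Lemma~\ref{scott}(a), because
$\ell(af)=\ell(g)\leq3$. Hence $\omega_aP=0$.

Both sums in~(\ref{key}) vanish, and so $I=0$.
\end{proof}

\section{PBW Condition and Poisson Structures}\label{sec:main}

We can now state the PBW condition entirely in cohomology. Recall the
cochain $\theta_\alpha$ of Definition~\ref{thetadef}.

\begin{thm}\label{main}
Let $G$ be any finite group acting linearly on $V$, with $2|G|$ invertible
in $k$. Let $\alpha\in(H^2)^G$ be linear and let $\gamma$ be a constant
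$2$-cochain. Then $\cH_{\alpha+\gamma}$ is a Drinfeld orbifold algebra if
and only if $\gamma=\theta_\alpha+\beta$ for a constant $\beta\in(H^2)^G$
such that
$$
[\alpha+\beta,\alpha+\beta]=0\quad\text{in }\HH^3(S\#G).
$$
Thus $\alpha+\beta\mapsto\alpha+\beta+\theta_\alpha$ is a bijection from
the Poisson structures of polynomial degree at most one to the parameters
that satisfy the PBW condition and have linear part in $(H^2)^G$. Every
Drinfeld orbifold algebra is isomorphic, as a filtered algebra, to one
obtained in this way.
\end{thm}

\begin{proof}
Suppose first that $[\alpha,\alpha]=0$. By Proposition~\ref{first},
$\alpha\circ\alpha=d\theta$, so $\theta\circ\alpha$ is a cocycle by
Lemma~\ref{bianchi}. By Theorem~\ref{second}, it equals $\theta\circ\pi$.
This cochain is supported on $\{\ell=4\}$, since $\theta$ is and $\pi$ is
supported on $K$. It is therefore zero by~(\ref{four}). We have shown that
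\begin{equation}\label{both}
[\alpha,\alpha]=0\quad\text{implies}\quad
\alpha\circ\alpha=d\theta\ \text{ and }\ \theta\circ\alpha=0 .
\end{equation}
For constant $\beta\in(H^2)^G$, the class $[\alpha+\beta,\alpha+\beta]$ is
represented by $2\,\alpha\circ\alpha+2\,\beta\circ\alpha$. Separating
polynomial degrees, we see that it is zero if and only if
$[\alpha,\alpha]=0$ and $\beta\circ\alpha=0$.

If these two conditions hold, then~(\ref{both}) shows that
$\gamma=\theta+\beta$ satisfies the conditions of Theorem~\ref{SWthm}(a).
Conversely, suppose that $\gamma$ satisfies them. Then
$\alpha\circ\alpha=d\gamma$, so $[\alpha,\alpha]=0$. By~(\ref{both}),
$\beta=\gamma-\theta$ is an invariant constant cocycle with
$\beta\circ\alpha=0$. The last assertion follows from
Theorem~\ref{SWthm}(c).
\end{proof}

\begin{cor}\label{lift}
Every Poisson structure $\alpha+\beta$ on $S\#G$ of polynomial degree at
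most one lifts to a deformation over $k[t]$, namely
$$
T(V)\#G[t]\big/\big(vw-wv-t\,(\alpha+\beta)(v,w)-t^2\theta_\alpha(v,w)
\mid v,w\in V\big).
$$
\end{cor}

\begin{proof}
The ordered monomials in a basis of $V$, multiplied by group elements, span
this algebra over $k[t]$. They are independent by Theorem~\ref{main},
applied over $k(t)$ to $t\alpha+t\beta$, since
$\theta_{t\alpha}=t^2\theta_\alpha$. The relations show that the first
order term is $\alpha+\beta$.
\end{proof}

Away from the kernel of the action, no condition remains.

\begin{cor}\label{offkernel}
If $\alpha,\beta\in(H^2)^G$ are linear and constant, respectively, and are
supported on $R$, then $\cH_{\alpha+\beta+\theta_\alpha}$ is a Drinfeld
orbifold algebra.
\end{cor}

\begin{proof}
We have $[\alpha,\alpha]=0$ by Proposition~\ref{first}. By~(\ref{Db}) and
Lemma~\ref{scott}(a), the cocycle $\beta\circ\alpha$ is supported on
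$\{\ell=4\}$, so it is zero by~(\ref{four}).
\end{proof}

For a faithful action, the condition in Theorem~\ref{main} can be checked
one group element at a time.

\begin{cor}\label{faithful}
Suppose $G$ acts faithfully, and write a linear and a constant element of
$(H^2)^G$ as
$$
\alpha=[\cdot,\cdot]_V+\sum_{g\in R}(z_g\ot\omega_g)\,g,\qquad
\beta=\beta_1+\sum_{g\in R}c_g\,\omega_g\,g .
$$
Then $\cH_{\alpha+\beta+\theta_\alpha}$ is a Drinfeld orbifold algebra if
and only if
\begin{itemize}
\item[(a)] $[\cdot,\cdot]_V$ is a Lie bracket on $V$ and $\beta_1$ is a Lie
algebra $2$-cocycle, and
\item[(b)] for all $g\in R$ and $u\in V^g$, with
$\chi_g(u)=\tr(\ad u|_{N_g})$,
$$
[u,z_g]_V=\chi_g(u)\,z_g\qquad\text{and}\qquad\beta_1(u,z_g)=\chi_g(u)\,c_g .
$$
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{first}, the conditions are that
$\pi\circ\pi$, $\pi\circ\tau+\tau\circ\pi$, and $\beta\circ\alpha$ vanish.
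As in Corollary~\ref{offkernel}, $(\beta-\beta_1)\circ\tau=0$. The
remaining terms are supported on $\{1\}\cup R$, and those at the identity
give (a).

Let $g\in R$. By invariance, $\ad u$ preserves $V^g$ and $N_g$ for
$u\in V^g$. Hence $D_1\omega_g=\omega_g\wedge\chi_g$, where $\chi_g$ is
extended by zero on $N_g$. The components at $g$ are therefore
$$
\omega_g\wedge\big([z_g,\cdot]_V+z_g\,\chi_g\big)\qquad\text{and}\qquad
\omega_g\wedge\big(\beta_1(z_g,\cdot)+c_g\,\chi_g\big),
$$
and their vanishing is (b).
\end{proof}

\begin{example}
Let $S_n$ permute a basis $e_1,\ldots,e_n$ of $\CC^n$, and fix
$s,s'\in\CC$. For a $3$-cycle $g=(i\,j\,l)$, put
$$
\omega_g=e_i^*\wedge e_j^*+e_j^*\wedge e_l^*+e_l^*\wedge e_i^*,\qquad
z_g=s\,(e_i+e_j+e_l)+s'(e_1+\cdots+e_n).
$$
Corollary~\ref{offkernel} gives a Drinfeld orbifold algebra with no further
computation. Here $\theta$ is supported on $5$-cycles, and for example
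$\theta_{(12345)}(e_1,e_2)=-s^2$. Adding a multiple of $\sum\omega_g\,g$
recovers the three-parameter family of Foster-Greenwood and
Kriloff~\cite{FGK1}.
\end{example}

\begin{example}
Let $G$ be a finite subgroup of ${\rm Sp}(V)$, so that $R$ is its set of
symplectic reflections. Take $\omega_g$ to be the restriction of the
symplectic form to $N_g$. For a representative $g$ of each conjugacy class
in $R$, choose any scalar $c_g$ and any vector $z_g$ fixed by the
centralizer of $g$. By Corollary~\ref{offkernel}, every such choice defines
a Drinfeld orbifold algebra. When all $z_g$ are zero, these are the
symplectic reflection algebras $H_{0,c}$ of~\cite{EG}. For $S_n$ acting by
its doubled standard representation, they are the degree-one rational
Cherednik algebras of~\cite{FGK2}.
\end{example}

\section{Poisson Structures That Do Not Lift}\label{sec:counter}

We end by showing that Corollary~\ref{lift} extends neither to polynomial
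degree two nor to the modular setting. In both examples we rule out all
deformations with the given first order term, whatever the form of their
higher order terms.

Write $\delta$ for the differential on the bar complex of $A=S\#G$. A
{\bf deformation modulo $t^{n+1}$} is an associative product
$rs+\sum_{i=1}^n\mu_i(r,s)t^i$ on $A[t]/(t^{n+1})$. Associativity means
that
\begin{equation}\label{MC}
2\,\delta\mu_m=\sum_{0<i<m}[\mu_i,\mu_{m-i}]\qquad(1\leq m\leq n),
\end{equation}
where the brackets are those of bar cochains. The deformation {\bf lifts}
the class of $\mu_1$. By passing to an equivalent deformation, we may
replace $\mu_1$ by any cohomologous cocycle.

\begin{thm}\label{quadratic}
Let $k$ be a field of characteristic other than $2$ that contains
$\mathrm{i}=\sqrt{-1}$. Let $V$ have basis $x,y,u_0,u_1,u_2,u_3$, and let
$G\cong\ZZ/4\ZZ\times\ZZ/2\ZZ$ be generated by
$$
h=\diag(\mathrm{i},-\mathrm{i},1,-1,-1,1),\qquad h'=\diag(1,1,1,1,-1,-1).
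$$
Put $g=h^2$. Define an alternating map $\kappa$ by
$$
\kappa(u_1,u_0)=x^2,\qquad\kappa(u_2,u_3)=y^2,\qquad\kappa(x,y)=u_0^2\,g,
$$
and by zero on the other pairs of basis vectors. Then $\kappa$ is a
quadratic Poisson structure on $S\#G$ that lifts to no deformation modulo
$t^5$.
\end{thm}

\begin{proof}
One checks directly that $R=\{g,h'\}$ and that $\kappa\in(H^2)^G$. Since
$G$ is diagonal, $A$ is graded by $G$ and by the degree in each basis
vector. Hochschild cohomology and its bracket respect these gradings.

\smallskip
{\em Step 1: $\kappa$ is a Poisson structure.}
Write $\kappa=\kappa_1+\kappa_gg$. The relations $[u_1,u_0]=tx^2$ and
$[u_2,u_3]=ty^2$, with all other commutators zero, define an iterated Ore
extension of $k[t]$ on which $G$ acts. Its skew group algebra lifts
$\kappa_1$, so $[\kappa_1,\kappa_1]=0$.

Now consider the total degree in $x$ and $y$. It is $2$ for $\kappa_1$ and
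$-2$ for $\kappa_gg$. The bracket of these two classes is supported on $g$
and has degree $0$, whereas by~(\ref{HH}) all cohomology supported on $g$
has degree $-2$. The bracket of $\kappa_gg$ with itself has degree $-4$,
whereas no Koszul cochain has degree less than $-2$. Both brackets are
therefore zero, and $[\kappa,\kappa]=0$.

\smallskip
{\em Step 2: Normalizing a deformation.}
Suppose that $\mu_1,\ldots,\mu_4$ define a deformation modulo $t^5$ lifting
$\kappa$. Grade $A$ by $G/\la g\ra$. Write each bar cochain as
$\mu'+\mu''$, where $\mu'$ preserves this grading and $\mu''$ is the sum of
the other homogeneous components. We may assume that $\mu_1''=0$.

By~(\ref{MC}), $\mu_2''$ is then a cocycle. Its class is supported outside
$\la g\ra$, hence on $h'$, and so has total degree $-2$ in $u_2$ and $u_3$.
As in Step~1, it follows that $[\mu_2'',\mu_2'']=2\,\delta\nu$ for some
$\nu$. Taking the components of~(\ref{MC}) that preserve the grading, we
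see that $\mu_1,\mu_2',\mu_3',\mu_4'-\nu'$ also satisfy~(\ref{MC}). We may
thus assume that the deformation is graded by $G/\la g\ra$. Its neutral
component $B$ is a deformation of $S\#\la g\ra$.

The homogeneous lifts of the elements of $G$ form an extension of $G$ by
the group $1+tB$. This group has a finite filtration by normal subgroups
whose quotients are $k$-vector spaces. As $|G|$ is invertible in $k$, the
extension splits. So we may regard $G$ as a group of units, acting on $B$
by conjugation, with $g\in B$.

By averaging, choose an equivariant lift of $V$ to $B$. Modulo $t^2$, its
commutators are given by $t(\kappa+d\rho)$ for an invariant $1$-cochain
$\rho$ supported on $\la g\ra$. After subtracting $t$ times an equivariant
lift of $\rho$, we have
\begin{equation}\label{rels}
[v,w]\equiv t\,\kappa(v,w)\pmod{t^2B}\qquad\text{for }v,w\in V.
\end{equation}
The monomials $t^ju_0^{m_0}\cdots u_3^{m_3}x^ry^sg^e$, with $j\leq4$ and
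$e\in\{0,1\}$, form a $k$-basis of $B$.

\smallskip
{\em Step 3: A filtration.}
Give such a monomial the weight $2j+r+s$, and let $\cF^n$ be the span of
the monomials of weight at least $n$. Commutators of elements of $V$ are
divisible by $t$, so reordering a word never lowers its weight. Thus
$\cF^m\cF^n\subset\cF^{m+n}$. The associated graded algebra $\gr B$ has the
same monomial basis. In it the $u_i$ are central, $g$ anticommutes with $x$
and $y$, and
\begin{equation}\label{xy}
[x,y]=t\,u_0^2\,g .
\end{equation}

In $B$ we have $[u_i,u_j]\in\cF^4$ by~(\ref{rels}). The commutators
$[u_i,x]$ and $[u_i,y]$ lie in $t^2B$ and anticommute with $g$, so they lie
in $\cF^5$. Also $[u_i,g]=0$. Hence $\ad u_i$ induces a derivation
$\Delta_i$ of $\gr B$, of weight $4$, that kills $t$ and $g$. We have
$$
\Delta_i(u_j)=t\,\kappa(u_i,u_j)+t^2\sigma_{ij}\qquad\text{with }
\sigma_{ij}\in k[u_0,\ldots,u_3]\ot k\la g\ra,\quad\sigma_{ii}=0.
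$$
The group $G$ fixes $u_0$ and $g$. It acts on $u_iu_j$, and hence on
$\sigma_{ij}$, by a nontrivial character whenever $i\neq j$. So every
monomial of $\Delta_i(u_j)$ involves one of $x,y,u_1,u_2,u_3$. By the
Leibniz rule, the same is true of every $\Delta_i(\sigma_{jl})$.

The Jacobi identity for $u_1,u_2,u_3$ in $B$ gives, in weight $8$,
\begin{equation}\label{jacobi}
t\,\Delta_1(y^2)+t^2\big(\Delta_1\sigma_{23}+\Delta_2\sigma_{31}
+\Delta_3\sigma_{12}\big)=0 .
\end{equation}
We have just seen that the monomial $t^4u_0^3$ does not occur in the second
summand.

\smallskip
{\em Step 4: The contradiction.}
Write $\Delta_1x=t^2(m+m'g)$ and $\Delta_1y=t^2(n+n'g)$, where $m,m',n,n'$
are combinations of $x$ and $y$ with coefficients in $k[u_0,\ldots,u_3]$.
Let $\lambda$ be the coefficient of $x$ in $n'$. Applying $\Delta_1$
to~(\ref{xy}) gives
$$
2t^2(xn'-ym')\,g\equiv2t^2u_0\,x^2g\pmod{t^3},
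$$
and so $\lambda=u_0$. Using~(\ref{xy}) again, we find
$$
\Delta_1(y^2)=t^2(yn+ny)+t^2[y,n']\,g=t^2(yn+ny)-t^3u_0^3 .
$$
Every basis monomial of $yn+ny$ involves $y$ or $g$. Thus the coefficient
of $t^4u_0^3$ on the left side of~(\ref{jacobi}) is $-1$, a contradiction.
\end{proof}

\begin{cor}\label{nonformal}
Over each of the fields $\RR$ and $\CC$, there is a faithful
six-dimensional representation $V$ of $G=\ZZ/4\ZZ\times\ZZ/2\ZZ$ for which
the Hochschild cochain complex of $S(V)\#G$ is not formal as a differential
graded Lie algebra.
\end{cor}

\begin{proof}
Take $V$ as in Theorem~\ref{quadratic}, over $\CC$. Formality would give an
$L_\infty$-quasi-isomorphism from the cohomology to the Hochschild complex
that induces the identity on cohomology. It would carry the Maurer-Cartan
element $t\kappa$ to a formal deformation lifting $\kappa$
(see~\cite[Section~4]{Kontsevich}), contrary to the theorem. This
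representation is the complexification of a real one, in which $h$ acts on
a plane by a quarter turn. Formality over $\RR$ would imply formality over
$\CC$ by extension of scalars.
\end{proof}

We turn to the characteristic. In characteristic $2$ every class in $\HH^2$
has zero bracket with itself, so Corollary~\ref{lift} already fails for the
trivial group: take an alternating bracket on $V$ that violates the Jacobi
identity. The next result shows that the hypothesis on $|G|$ is needed as
well.

\begin{thm}\label{modular}
Let $k$ have odd characteristic $p$, and let $V$ have basis $x,y,u,v,w$.
Let $G$ be the group of order $p$ generated by the transvection $g$ that
sends $y$ to $y+x$ and fixes the other basis vectors. Define an alternating
map $\alpha$ by
$$
\alpha(u,v)=x,\qquad\alpha(y,w)=(v+w)\,g,
$$
and by zero on the other pairs of basis vectors. Then the relations
$[v_1,v_2]=t\,\alpha(v_1,v_2)$, for $v_1,v_2\in V$, define a deformation of
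$S\#G$ modulo $t^2$. Its class is a Poisson structure that lifts to no
deformation modulo $t^4$.
\end{thm}

\begin{proof}
Start with the commutative ring $(k[t]/(t^3))[x,v,w]\ot kG$. Adjoin $u$ by
the Ore extension in which $u$ commutes with $x$ and $g$ and
$$
[u,v]=tx,\qquad[u,w]=-t^2g .
$$
The resulting ring has a $k[t]$-linear derivation $\Delta$ that kills
$x,u,v$ and satisfies $\Delta(g)=-xg$ and $\Delta(w)=t(v+w)g$. Indeed, the
only relations that need checking are $g^p=1$, for which
$\Delta(g^p)=-p\,x=0$, and the one for $[u,w]$, for which
$$
\Delta\big([u,w]+t^2g\big)=t\,[u,v+w]\,g-t^2xg=-t^3g^2=0 .
$$
Adjoin $y$ by the Ore extension with $[y,\cdot]=\Delta$. Then
$gy=(y+x)g$, and we obtain a deformation of $A=S\#G$ modulo $t^3$ that
reduces to the stated relations modulo $t^2$. By~(\ref{MC}), its first
order term $\mu_1$ defines a Poisson structure. Grade $A$ by polynomial
degree. With respect to a basis of ordered monomials times group elements,
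$\mu_1$ is homogeneous of degree $-1$ and vanishes on pairs of total degree
at most one.

Suppose that $\mu_1,\mu_2,\mu_3$ define a deformation modulo $t^4$. The
equations~(\ref{MC}) continue to hold when we replace $\mu_2$ and $\mu_3$
by their homogeneous components of degrees $-2$ and $-3$. After this
replacement, products of total degree at most one are undeformed. So
$x,u,v,w$ commute with $G$, and $[y,g^j]=-jxg^j$. Moreover
$$
[v_1,v_2]=t\,\alpha(v_1,v_2)+t^2\gamma(v_1,v_2)\qquad(v_1,v_2\in V)
$$
for some $\gamma$ with values in $kG$. The coefficient of $t^2$ in the
Jacobi identity for $y,u,v$ gives $[y,\gamma(u,v)]=0$, so that
$\gamma(u,v)\in k$. The Jacobi identity for $y,u,w$ reads
$$
t^2[y,\gamma(u,w)]=t^2xg+t^3\big(\gamma(u,v)+\gamma(u,w)\big)g .
$$
The coefficient of $t^2$ shows that $\gamma(u,w)\in-g+k$. The coefficient
of $t^3$ shows that $\gamma(u,w)=-\gamma(u,v)\in k$. This is a
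contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Drinfeld} V.~G.~Drinfeld,
{\em Degenerate affine Hecke algebras and Yangians},
Funct.\ Anal.\ Appl.\ 20 (1986), 58--60.

\bibitem{EG} P.~Etingof and V.~Ginzburg,
{\em Symplectic reflection algebras, Calogero-Moser space, and deformed
Harish-Chandra homomorphism}, Invent.\ Math.\ 147 (2002), 243--348.

\bibitem{Farinati} M.~Farinati,
{\em Hochschild duality, localization, and smash products},
J.\ Algebra 284 (2005), 415--434.

\bibitem{FGK1} B.~Foster-Greenwood and C.~Kriloff,
{\em Drinfeld orbifold algebras for symmetric groups},
J.\ Algebra 491 (2017), 573--610; arXiv:1611.00410.

\bibitem{FGK2} B.~Foster-Greenwood and C.~Kriloff,
{\em Degree-one rational Cherednik algebras for the symmetric group},
SIGMA 17 (2021), 039; arXiv:1912.06743.

\bibitem{GK} V.~Ginzburg and D.~Kaledin,
{\em Poisson deformations of symplectic quotient singularities},
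Adv.\ Math.\ 186 (2004), 1--57.

\bibitem{HOT} G.~Halbout, J.-M.~Oudom, and X.~Tang,
{\em Deformations of linear Poisson orbifolds}, arXiv:0807.0027.

\bibitem{Kontsevich} M.~Kontsevich,
{\em Deformation quantization of Poisson manifolds},
Lett.\ Math.\ Phys.\ 66 (2003), 157--216.

\bibitem{NW} C.~Negron and S.~Witherspoon,
{\em The Gerstenhaber bracket as a Schouten bracket for polynomial rings
extended by finite groups}, Proc.\ London Math.\ Soc.\ 115 (2017),
1149--1169; arXiv:1511.02533.

\bibitem{Positselski} L.~Positselski,
{\em Nonhomogeneous quadratic duality and curvature},
Funct.\ Anal.\ Appl.\ 27 (1993), 197--204.

\bibitem{Scott} L.~L.~Scott,
{\em Matrices and cohomology}, Ann.\ of Math.\ 105 (1977), 473--492.

\bibitem{SW} A.~V.~Shepler and S.~Witherspoon,
{\em Drinfeld orbifold algebras}, Pacific J.\ Math.\ 259 (2012), 161--193;
arXiv:1111.7198. Numbering refers to the version of November 2011.

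\bibitem{SWbracket} A.~V.~Shepler and S.~Witherspoon,
{\em Group actions on algebras and the graded Lie structure of Hochschild
cohomology}, J.\ Algebra 351 (2012), 350--381; arXiv:0911.0938.

\bibitem{SWquad} A.~V.~Shepler and S.~Witherspoon,
{\em A Poincar\'e-Birkhoff-Witt theorem for quadratic algebras with group
actions}, Trans.\ Amer.\ Math.\ Soc.\ 366 (2014), 6483--6506;
arXiv:1209.5660.

\end{thebibliography}

\end{document}
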